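# Dense forests from Chebyshev's inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adiceam, Solomon and Weiss proved that a typical finite union of sheared lattices in $\mathbb R^n$ is a dense forest with nearly optimal visibility. We give a one-page proof using only the inequalities of Chebyshev and Markov and the Borel–Cantelli lemma. It also improves their exponent for every $n\ge3$. We then give short proofs of their Diophantine criterion and of the three other theorems in their introduction.

## 1. Introduction

Throughout, $n=d+1\ge2$ and $\mathbb T^d=\mathbb R^d/\mathbb Z^d$. Lengths and distances are measured in the sup norm $|\cdot|$ unless stated otherwise. We write $|\cdot|_2$ for the Euclidean norm and $\|\cdot\|$ for the distance to the nearest integer point. A *grid* is a translated lattice.

A set $Y\subset\mathbb R^n$ is a *dense forest* with *visibility function* $v$ if, for all small $\varepsilon>0$, every segment of length $v(\varepsilon)$ comes within distance $\varepsilon$ of $Y$. If $Y$ has finite density, then necessarily $v(\varepsilon)\ge c\,\varepsilon^{-d}$.

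Let $J$ be the cyclic shift of the coordinates of $\mathbb R^n$. For $\theta\in\mathbb R^d$ and $\Theta=(\theta_1,\dots,\theta_s)\in(\mathbb R^d)^s$, put
$$
\Lambda_\theta=\{(m,\,m\theta+z):m\in\mathbb Z,\ z\in\mathbb Z^d\},
\qquad
F(\Theta)=\bigcup_{\ell=0}^{d}\ \bigcup_{i=1}^sJ^\ell\Lambda_{\theta_i}.
$$
This union of $ns$ lattices was introduced by Adiceam, Solomon and Weiss [ASW]. It generalizes a planar construction of Peres [Bi].

### Previous results

The theorem whose proof occupies most of [ASW] is their Theorem 1.4. It states that for $s\ge n$, $\eta>0$ and almost every $\Theta$, the set $F(\Theta)$ is a dense forest with
$$
v(\varepsilon)=O\Big(\varepsilon^{-d-\frac{d^2(d+1)}{s-d}-\eta}\Big).\tag{1}
$$
The proof [ASW, §§5–7] passes through a new Diophantine condition. The condition is shown to be sufficient using Dirichlet's theorem and the transference theorems of Banaszczyk and Mahler. It is shown to be typical using exterior algebra and the Brunn–Minkowski inequality.

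Shirandami [Sh] later treated $s$ randomly rotated grids, and stated an analogue for shears. He combines a net of directions with a transference theorem and rational approximation on the sphere. His result requires $s>d^2$ and has exponent $d+\frac{d^2(d+1)}{s-d^2}+\eta$, so it matches (1) only in the plane.

For forests that need not be finite unions of grids, better bounds are known. Kashkan [K] obtains $O(\varepsilon^{-d}\log(1/\varepsilon))$.

### What is new

Set
$$
\tau=\frac{d(s+1)}{s-d}=d+\frac{d(d+1)}{s-d}.
$$

**Theorem A.** *Let $s\ge n$, and let $\Phi:[1,\infty)\to(0,\infty)$ be non-increasing with*
$$
\sum_{j\ge1}2^{jd(s+1)}\,\Phi(2^j)^{s-d}<\infty.\tag{2}
$$
*Then for Lebesgue almost every $\Theta$, the set $F(\Theta)$ is a dense forest with $v(\varepsilon)=2\lceil 1/\Phi(4/\varepsilon)\rceil$. In particular, taking $\Phi(T)=T^{-\tau-\eta}$ with $\eta>0$ gives*
$$
v(\varepsilon)=O\Big(\varepsilon^{-d-\frac{d(d+1)}{s-d}-\eta}\Big).
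$$

This contains [ASW, Theorem 1.4], with the same sets, the same measure and the same range of $s$. The excess of the exponent over $d$ is divided by $d$.

**The entire proof is in §2.** It uses no Diophantine approximation, geometry of numbers or Fourier analysis. The earlier proofs first describe arithmetically the directions in which a lattice leaves a long empty tube, and then estimate how often they occur. We bound the measure of those directions directly, by a second moment.

The ingredients are standard. Pairwise independence along a random progression is the "two-point sampling" of [CG]. The passage from covering half a torus to covering all of it goes back to Rogers [R]; see also [ORW]. The net of directions is used as in [Sh]. Our contribution is to show that these suffice.

The later sections are not needed for Theorem A. They cover the other principal results of [ASW] and the rotation theorem of [Sh].

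- **§3** extends Shirandami's theorem from $s>d^2$ to $s>d$, with exponent $\tau+\eta$.
- **§4** recovers the explicit Diophantine condition of [ASW, Theorems 5.2 and 5.3], with a stronger visibility bound.
- **§5** proves by pigeonhole that cut-and-project sets are never dense forests [ASW, Theorem 1.1].
- **§6** proves [ASW, Theorems 1.2 and 1.3] on uniformly discrete forests. It improves $O(\varepsilon^{-5-\eta})$ to $O(\varepsilon^{-5})$ and avoids Schmidt's theorem on linear forms in algebraic numbers.

No result of [ASW] or [Sh] is used in any proof.

## 2. Proof of Theorem A

Let $M$ be a positive integer. Call $\alpha\in\mathbb T^d$ **$(M,\varepsilon)$-filling** if every point of $\mathbb T^d$ is within $\varepsilon$ of one of $\alpha,2\alpha,\dots,M\alpha$. By translation, any $M$ consecutive multiples of $\alpha$ then have the same property. We apply the term to vectors of $\mathbb R^d$ by reducing modulo $\mathbb Z^d$.

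**Lemma 1.** *If $\xi-\theta$ is $(M,\varepsilon)$-filling, then every segment*
$$
\{(t,\,y+t\xi):a\le t\le a+M\},\qquad a\in\mathbb R,\ y\in\mathbb R^d,\tag{3}
$$
*comes within $\varepsilon$ of $\Lambda_\theta$. The same holds for every translate of $\Lambda_\theta$.*

*Proof.* The interval $[a,a+M]$ contains $M$ consecutive integers. One of them, $m$, satisfies $\|y+m(\xi-\theta)\|\le\varepsilon$. So $(m,y+m\xi)$ is within $\varepsilon$ of a point $(m,m\theta+z)$ of $\Lambda_\theta$. The last claim holds because the family of segments (3) is translation invariant. ∎

**Lemma 2.** *Let $0<\varepsilon\le1$. A uniformly random $\alpha\in\mathbb T^d$ fails to be $(2M,\varepsilon)$-filling with probability at most $2/(M\varepsilon^d)$.*

*Proof.* Let $\mu$ be Lebesgue measure on $\mathbb T^d$. Put
$$
B=\{x\in\mathbb T^d:\|x\|\le\varepsilon/2\},\qquad A_\alpha=\bigcup_{m=1}^M(m\alpha+B),
$$
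so that $\mu(B)=\varepsilon^d$.

Choose $x\in\mathbb T^d$ uniformly and independently of $\alpha$. The points $x-m\alpha$, for $1\le m\le M$, are uniform and pairwise independent. Indeed, $x-m\alpha$ is uniform and independent of $\alpha$, and $x-m'\alpha$ is obtained from it by adding $(m-m')\alpha$, which is uniform when $m\ne m'$.

The number $X$ of indices $m$ with $x-m\alpha\in B$ therefore has mean $M\varepsilon^d$ and variance at most $M\varepsilon^d$. Also, $X=0$ exactly when $x\notin A_\alpha$. By Chebyshev's inequality,
$$
\mathbb E\big[1-\mu(A_\alpha)\big]=\mathbb P(X=0)\le\frac1{M\varepsilon^d}.
$$
By Markov's inequality, $\mu(A_\alpha)>\frac12$ except with probability at most $2/(M\varepsilon^d)$.

Suppose that $\mu(A_\alpha)>\frac12$. Then for *every* $y\in\mathbb T^d$, the sets $A_\alpha$ and $y-A_\alpha$ intersect. Hence $y\in(m+m')\alpha+B+B$ for some $1\le m,m'\le M$. So $\alpha$ is $(2M,\varepsilon)$-filling. ∎

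*Proof of Theorem A.* The lattice $\Lambda_\theta$ depends only on $\theta$ modulo $\mathbb Z^d$. We may therefore take $\theta_1,\dots,\theta_s$ independent and uniform in $\mathbb T^d$.

Let $\varepsilon_j=2^{-j}$ and $M_j=\lceil1/\Phi(2^j)\rceil$. Let $D_j$ consist of the $(M_j/\varepsilon_j)^d$ points of $\mathbb T^d$ whose coordinates are multiples of $\varepsilon_j/M_j$. Let $E_j$ be the event that, for some $\zeta\in D_j$, none of $\zeta-\theta_1,\dots,\zeta-\theta_s$ is $(2M_j,\varepsilon_j)$-filling. By Lemma 2 and independence,
$$
\mathbb P(E_j)\le\Big(\frac{M_j}{\varepsilon_j}\Big)^{d}\Big(\frac{2}{M_j\varepsilon_j^{d}}\Big)^{s}
\le2^s\,2^{jd(s+1)}\,\Phi(2^j)^{s-d}.
$$
By (2) and the Borel–Cantelli lemma, almost surely only finitely many $E_j$ occur.

Suppose that $E_j$ does not occur, and consider a segment of length $2M_j$. The isometry $J$ preserves $F(\Theta)$, so we may assume that the first coordinate of the segment's direction is largest in absolute value. The segment then has the form (3) with $M=2M_j$.

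Choose $\zeta\in D_j$ with $\|\xi-\zeta\|\le\varepsilon_j/(2M_j)$, and choose $i$ such that $\zeta-\theta_i$ is $(2M_j,\varepsilon_j)$-filling. Replacing $\zeta$ by $\xi$ moves each of the first $2M_j$ multiples by at most $\varepsilon_j$. Thus $\xi-\theta_i$ is $(2M_j,2\varepsilon_j)$-filling. By Lemma 1, the segment comes within $2\varepsilon_j$ of $F(\Theta)$.

Finally, given a small $\varepsilon$, choose $j$ with $2/\varepsilon\le2^j<4/\varepsilon$. Then $2\varepsilon_j\le\varepsilon$ and $2M_j\le2\lceil1/\Phi(4/\varepsilon)\rceil$. ∎

## 3. Random rotations

**Theorem B.** *Let $s\ge n$ and $\eta>0$, and let $L_1,\dots,L_s$ be lattices in $\mathbb R^n$. For Haar almost every $(R_1,\dots,R_s)\in\mathrm{SO}(n)^s$ and all $g_1,\dots,g_s\in\mathbb R^n$, the set $\bigcup_i(R_iL_i+g_i)$ is a dense forest with $v(\varepsilon)=O(\varepsilon^{-\tau-\eta})$.*

*Proof.* Say that a lattice $L$ *blocks* a Euclidean unit vector $w$ if every segment of Euclidean length $M$ parallel to $w$ comes within Euclidean distance $\varepsilon$ of $L$. The same then holds for every translate of $L$.

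We claim that, for $\varepsilon\le1$ and large $M$, the unit vectors not blocked by $L$ have measure $O_L(1/(M\varepsilon^d))$. Write $L=A\mathbb Z^n$, and choose $K\ge1$ with $|Ax|_2\le K|x|$ for all $x$. The sphere is covered by the images of the $2n$ Lipschitz maps
$$
[-1,1]^d\ni\xi\longmapsto\pm\frac{AJ^\ell(1,\xi)}{|AJ^\ell(1,\xi)|_2}.
$$
By Lemma 1 with $\theta=0$, the images of $\xi$ are blocked whenever $\xi$ is $(2\lfloor M/(2K)\rfloor,\varepsilon/K)$-filling. The claim now follows from Lemma 2.

Take $\varepsilon=2^{-j}$, $M=2^{j(\tau+\eta)}$, and an $(\varepsilon/M)$-net of the sphere with $O((M/\varepsilon)^d)$ points. For fixed $w$, the vectors $R_i^{-1}w$ are independent and uniform. So the probability that some net point is blocked by no $R_iL_i$ is
$$
O\big((M/\varepsilon)^d(M\varepsilon^d)^{-s}\big)=O\big(2^{-j\eta(s-d)}\big).
$$
Almost surely this happens for only finitely many $j$.

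Turning a segment of length $M$ about an endpoint to the nearest net direction moves each point by at most $\varepsilon$. Hence, for all large $j$, every such segment comes within $2\varepsilon$ of the union. Passing from dyadic to general $\varepsilon$ changes only the constant. ∎

## 4. The explicit Diophantine condition

Let $\Phi$ be positive and non-increasing. Following [ASW], call $\Theta$ *uniformly Diophantine of type $\Phi$* if for every $T\ge1$ and $\xi\in\mathbb R^d$ there is an $i$ such that
$$
\|u\cdot(\xi-\theta_i)\|\ge\Phi(T)\qquad\text{for all }u\in\mathbb Z^d\text{ with }0<|u|\le T.\tag{4}
$$

**Theorem C.**

1. *If $\Theta$ is uniformly Diophantine of type $\Phi$, then $F(\Theta)$ is a dense forest with $v(\varepsilon)=\sqrt n/\Phi(d/\varepsilon)$.*
2. *If $s\ge n$ and (2) holds, then almost every $\Theta$ is uniformly Diophantine of type $c\Phi$ for some $c=c(\Theta)>0$.*

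Part 2 is [ASW, Theorem 5.3] without its doubling hypothesis on $\Phi$.

To compare part 1 with [ASW, Theorem 5.2], put $H=1/\Phi(d/\varepsilon)$. Our bound is $O(H)$, and theirs has order $(\varepsilon^{d-1}H)^d=H(\varepsilon^dH)^{d-1}$. By Dirichlet's theorem, (4) forces $\Phi(T)=O(T^{-d})$, so $\varepsilon^dH$ is bounded below. Thus our bound implies theirs.

Part 1 needs a transference lemma. Up to its constant, the lemma is classical [Ba], as is its use for filling times on tori (see [DF]). We include a short proof. The test function goes back to Ingham [I], and a related covering argument appears in [NS].

**Lemma 3.** *Let $L\subset\mathbb R^n$ be a lattice whose dual $L^*$ has no nonzero point in $(-1,1)^n$. Then every $x\in\mathbb R^n$ is within Euclidean distance $\sqrt n/2$ of $L$.*

*Proof.* The cube $Q=(-\frac12,\frac12)^n$ injects into the torus $\mathbb R^n/L^*$, whose characters are indexed by $L$. For $g\in L^2(Q)$, write $\hat g(w)=\int_Qg(y)e^{-2\pi\mathrm i\,w\cdot y}\,dy$. Parseval's identity for $g(y)e^{2\pi\mathrm i\,x\cdot y}$, extended by zero to the torus, gives
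$$
\sum_{\lambda\in L}|\hat g(\lambda-x)|^2=\operatorname{vol}(\mathbb R^n/L^*)\int_Q|g|^2.
$$
Apply this to $f(y)=\prod_k\cos\pi y_k$ and to each $\partial_kf$. Since $f$ vanishes on $\partial Q$, we have $\widehat{\partial_kf}(w)=2\pi\mathrm i\,w_k\hat f(w)$. Also $\int_Q|\partial_kf|^2=\pi^2\int_Q f^2$. Summing over $k$ yields
$$
\sum_{\lambda\in L}|\lambda-x|_2^2\,|\hat f(\lambda-x)|^2=\frac n4\sum_{\lambda\in L}|\hat f(\lambda-x)|^2 .
$$
The last sum is positive and finite, so $|\lambda-x|_2^2\le n/4$ for some $\lambda\in L$. ∎

*Proof of part 1.* Let $\varepsilon\le1$, $T=d/\varepsilon$ and $\delta=\Phi(T)$. By (4), $\delta\le\frac12$. As in §2, it suffices to consider a segment
$$
\{(t,y+t\xi):|t-a|\le\sqrt n/(2\delta)\}.
$$
Choose $i$ as in (4) and put $\alpha=\xi-\theta_i$. The lattices
$$
L=\{(\delta m,\ T(m\alpha-z)):m\in\mathbb Z,\ z\in\mathbb Z^d\},\qquad
L^*=\Big\{\Big(\frac{p-u\cdot\alpha}{\delta},\ \frac uT\Big):p\in\mathbb Z,\ u\in\mathbb Z^d\Big\}
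$$
are dual to each other. A point of $L^*$ in $(-1,1)^n$ has $u=0$ by (4), and then $p=0$.

Lemma 3 with $x=(\delta a,-Ty)$ gives $m$ and $z$ with
$$
|m-a|\le\frac{\sqrt n}{2\delta},\qquad|y+m\alpha-z|\le\frac{\sqrt n}{2T}<\varepsilon .
$$
So the point $(m,y+m\xi)$ lies on the segment and is within $\varepsilon$ of $(m,m\theta_i+z)\in\Lambda_{\theta_i}$. ∎

*Proof of part 2.* Again take the $\theta_i$ independent and uniform in $\mathbb T^d$. Put $\delta_j=\Phi(2^j)$. Call $\alpha$ *$j$-resonant* if $\|u\cdot\alpha\|<2\delta_j$ for some integer vector $u$ with $0<|u|\le2^{j+1}$. For uniform $\alpha$, each $u\cdot\alpha$ is uniform modulo 1, so this has probability $O(2^{jd}\delta_j)$.

Take a $\delta_j/(2^{j+1}d)$-net of $\mathbb T^d$ with $O((2^j/\delta_j)^d)$ points. The probability that some net point $\zeta$ makes every $\zeta-\theta_i$ $j$-resonant is $O(2^{jd(s+1)}\delta_j^{s-d})$. By (2), almost surely there is a $j_0$ such that this happens for no $j\ge j_0$.

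Replacing $\xi$ by the nearest net point changes $\|u\cdot(\xi-\theta_i)\|$ by at most $\delta_j$ when $|u|\le2^{j+1}$. Hence, for every $j\ge j_0$ and every $\xi$, some $i$ satisfies
$$
\|u\cdot(\xi-\theta_i)\|\ge\delta_j\qquad\text{for all }0<|u|\le2^{j+1}.
$$
By monotonicity of $\Phi$, this gives (4) for all $T\ge2^{j_0}$. Using $j=j_0$ for smaller $T$, we see that $\Theta$ has type $c\Phi$ with $c=\delta_{j_0}/\Phi(1)$. ∎

## 5. Cut-and-project sets are not dense forests

Let $\mathbb R^N=V\oplus U$ with $V\ne\{0\}$. Let $L\subset\mathbb R^N$ be a grid and let $W\subset U$ be bounded. The associated *cut-and-project set* is
$$
Y=\{y\in V:\ y+w\in L\text{ for some }w\in W\}.
$$
As in [ASW], nothing further is assumed.

**Theorem D** ([ASW, Theorem 1.1]). *For some $\varepsilon>0$, the set $Y$ misses the $\varepsilon$-neighbourhood of an affine hyperplane of $V$.*

*Proof.* Choose linear coordinates in which $L=g+\mathbb Z^N$. Enlarge $W$ so that it contains the $U$-components of the basis vectors $e_1,\dots,e_N$.

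The $K^N$ vectors of $\{1,\dots,K\}^N$ define linear forms on $U$ of norm $O(K)$. Since $\dim U<N$, the pigeonhole principle makes two of these forms as close as we wish when $K$ is large. Taking their difference gives a nonzero $q\in\mathbb Z^N$ with $|q\cdot w|\le\frac14$ for all $w\in W$.

The form $y\mapsto q\cdot y$ is not identically zero on $V$. Otherwise each integer $q\cdot e_k$ would have absolute value at most $\frac14$, forcing $q=0$.

If $y+w\in L$, then $q\cdot(y-g)\in\mathbb Z-q\cdot w$. So $Y$ misses the slab $\{y\in V:\frac14<q\cdot(y-g)<\frac34\}$. ∎

Characters that are almost constant on $Y$ are a classical tool of Meyer [M]. In [ASW] such a $q$ is reached through toral flows and covolumes of subtori, which the argument above avoids.

## 6. A uniformly discrete forest made of three grids

Let $\rho=2^{1/3}$. Index the coordinates of $\mathbb R^3$ modulo 3, and put
$$
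P=\{x\in\mathbb R^3:x_0+\rho x_1+\rho^2x_2=0\},\qquad
G_i=\{x\in P:x_i\in\mathbb Z,\ x_{i+1}\in\mathbb Z+\tfrac12\}.
$$
Any two of the three coordinates identify $P$ with $\mathbb R^2$. Under each such identification, one of the $G_i$ becomes a translate of $\mathbb Z^2$. Thus each $G_i$ is a grid in $P$.

**Theorem E.** *The set $G=G_0\cup G_1\cup G_2$ is a uniformly discrete dense forest in $P$ with $v(\varepsilon)=O(\varepsilon^{-5})$.*

This strengthens [ASW, Theorem 1.3]. As in [ASW], we apply Dirichlet's theorem twice and bound a linear form from below. Our choice of grids makes the separation immediate and puts the form in a cubic field, where taking the norm is enough.

*Proof.* Distinct points of $G_i$ are at distance at least 1. Points of $G_i$ and $G_{i+1}$ differ by at least $\frac12$ in coordinate $i+1$. So $G$ is uniformly discrete.

Let $0<\varepsilon\le1$ and let $M\ge2$ be an integer. Suppose that a segment in $P$ of length $M$ does not come within $3\varepsilon$ of $G$. We show that $M\le2^{11}\varepsilon^{-5}$.

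Normalize the direction $w$ of the segment so that $w_i=|w|=1$ for some $i$, and let $k,l$ be the other two indices. If two coordinates of a vector in $P$ have modulus at most $\varepsilon$, then the third has modulus at most $3\varepsilon$. So by Lemma 1, with $d=1$ and $\theta=0$, neither $w_k$ nor $w_l$ is $(M,\varepsilon)$-filling.

Dirichlet's theorem gives coprime integers $p_k,q_k$ with $1\le q_k\le M$ and $|q_kw_k-p_k|\le1/M$. In particular $|p_k|\le q_k$. For $1\le m\le q_k$, the point $mw_k$ is within $1/M\le1/q_k$ of $mp_k/q_k$, and these fractions run through all multiples of $1/q_k$ modulo 1. Thus $w_k$ is $(M,2/q_k)$-filling, which forces $q_k<2/\varepsilon$. The same holds for $l$.

Define $z\in\mathbb Z^3$ by $z_i=q_kq_l$, $z_k=p_kq_l$ and $z_l=q_kp_l$. Then
$$
0<|z|\le\frac4{\varepsilon^2},\qquad|z-q_kq_l\,w|\le\frac2{\varepsilon M}.
$$
Since $X^3-2$ is irreducible over $\mathbb Q$, the integer
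$$
z_0^3+2z_1^3+4z_2^3-6z_0z_1z_2=\prod_{\omega^3=1}\big(z_0+\omega\rho z_1+\omega^2\rho^2z_2\big)
$$
is nonzero. As $1+\rho+\rho^2<4$ and $w\in P$, the factor with $\omega=1$ has modulus at most $8/(\varepsilon M)$. Each of the other two has modulus at most $16/\varepsilon^2$. Hence $1\le2^{11}/(\varepsilon^5M)$. ∎

### Unions of cut-and-project sets

Theorem 1.2 of [ASW] asserts that some finite union of planar cut-and-project sets is a uniformly discrete dense forest. To obtain it, choose $v_i\in\mathbb R^3$ with $|v_i-e_{i-1}|\le\frac1{10}$, so that $v_i\notin P$. Let $Y_i$ be the cut-and-project set with
$$
V=P,\qquad U=\mathbb Rv_i,\qquad L=\mathbb Z^3+\tfrac12e_{i+1},\qquad W=[-1,1]\,v_i.
$$
For $v_i=e_{i-1}$ we have $Y_i=G_i$, so Theorem E already proves the assertion.

Some authors also require that $L$ project injectively to $V$ and densely to $U$. This holds whenever $v_i$ is not parallel to an integer vector. To cover that convention, we check that $Y_0\cup Y_1\cup Y_2$ is a uniformly discrete dense forest for every choice of the $v_i$ above. The argument uses the idea of unavoidable sections from [ASW, §4].

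Each $Y_i$ is uniformly discrete, because its differences of norm at most 1 are projections of integer vectors from a bounded set. Points of $Y_i$ and $Y_{i+1}$ differ by at least $\frac3{10}$ in coordinate $i+1$. So the union is uniformly discrete.

Given $\varepsilon>0$, let $\Omega\subset\mathbb T^3$ be the image of the open set
$$
\bigcup_i\{\tfrac12e_{i+1}+tv_i+p:\ |t|<1,\ p\in P,\ |p|<\varepsilon\}.
$$
A point of $P$ whose image lies in $\Omega$ is within $\varepsilon$ of some $Y_i$.

A nonzero $w\in P$ is not parallel to an integer vector. By Kronecker's theorem, the closure in $\mathbb T^3$ of any line in direction $w$ therefore contains a set $\{x:u\cdot x\equiv c \bmod 1\}$ with $u\in\mathbb Z^3\setminus\{0\}$. Choose $i$ with $|u_{i-1}|=|u|$. Then $|u\cdot v_i|\ge\frac7{10}$, so $t\,u\cdot v_i$ takes every value modulo 1 for $|t|<1$. The closure of the line thus meets $\Omega$, and hence so does the line.

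By compactness of $\mathbb T^3\times\{w\in P:|w|=1\}$, this happens within a bounded time, uniformly in the starting point and the direction. So the union is a dense forest. ∎

## References

[ASW] F. Adiceam, Y. Solomon and B. Weiss, *Cut-and-project quasicrystals, lattices and dense forests*, J. London Math. Soc. 105 (2022), 1167–1199; arXiv:1907.03501.

[Ba] W. Banaszczyk, *New bounds in some transference theorems in the geometry of numbers*, Math. Ann. 296 (1993), 625–635.

[Bi] C. J. Bishop, *A set containing rectifiable arcs QC-locally but not QC-globally*, Pure Appl. Math. Q. 7 (2011), 121–138.

[CG] B. Chor and O. Goldreich, *On the power of two-point based sampling*, J. Complexity 5 (1989), 96–106.

[DF] H. S. Dumas and S. Fischler, *Filling times for linear flow on the torus with truncated Diophantine conditions: a brief review and new proof*, arXiv:2112.11786.

[I] A. E. Ingham, *Some trigonometrical inequalities with applications to the theory of series*, Math. Z. 41 (1936), 367–379.

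[K] K. Kashkan, *A new construction of forests with low visibility*, arXiv:2407.01633.

[M] Y. Meyer, *Algebraic Numbers and Harmonic Analysis*, North-Holland, 1972.

[NS] M. Navon and A. Samorodnitsky, *Linear programming bounds for codes via a covering argument*, Discrete Comput. Geom. 41 (2009), 199–207.

[ORW] O. Ordentlich, O. Regev and B. Weiss, *New bounds on the density of lattice coverings*, J. Amer. Math. Soc. 35 (2022), 295–308; arXiv:2006.00340.

[R] C. A. Rogers, *Lattice coverings of space*, Mathematika 6 (1959), 33–39.

[Sh] V. Shirandami, *Dense forests constructed from grids*, arXiv:2303.14719.
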